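\documentclass[prd,aps,10pt,twocolumn,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket,enumitem,tcolorbox,hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Wt}{\mathsf{W}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Cc}{C_0^\infty}
\newcommand{\hp}{\hat\phi}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Null geodesics and the quantum capacity of a scalar field in curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a scalar quantum field can carry quantum information between two bounded spacetime regions. If one null geodesic meets both regions, however small they are, then two Unruh-DeWitt pulses on each side transmit a system of any finite dimension with arbitrarily small error. This holds in every globally hyperbolic spacetime and does not require a Gaussian state. We also prove a converse that covers arbitrary detectors and unbounded energy. In an analytic spacetime, for a quasifree Hadamard state with the Reeh-Schlieder property, the quantum capacity between two causal diamonds is infinite if a null geodesic joins them. If none joins their closures, the capacity is finite, and it is positive exactly when the field commutator between the diamonds is nonzero.
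\end{abstract}

\maketitle

\section{Introduction}

Relativistic quantum information asks how the causal structure of spacetime limits information processing. A basic example is a sender Alice and a receiver Bob who couple Unruh-DeWitt (UDW) detectors \cite{Unruh,DeWitt} to a common quantum field \cite{Cliche}. Classical communication in this model is well understood. It is governed by the field commutator, both on the light cone and inside it \cite{Jonsson15,Blasco,Landulfo,TjoaGY}.

Quantum communication is more constrained. Jonsson \textit{et al.}\ showed that a signal emitted symmetrically to two receivers gives each of them zero quantum capacity \cite{Jonsson18}. Simidzija \textit{et al.}\ constructed a nearly perfect qubit channel in Minkowski spacetime \cite{Simidzija}, and Kasprzak and Tjoa extended it to all globally hyperbolic spacetimes and quasifree states \cite{KT}. In those channels Bob couples to the field everywhere that Alice's signal has spread. For a localized receiver in flat spacetime, Lapponi, Louko and Mancini obtained nonzero capacity with oscillator detectors and an accelerated sender \cite{LLM}. Qudits, directional couplings and receivers who see only part of the signal are left open in \cite{KT}.

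These works analyze particular couplings. Here we fix only where the parties are:
\begin{tcolorbox}
\textbf{Problem:} \textit{Given Alice's region and Bob's region, how much quantum information can the field carry from one to the other?}
\end{tcolorbox}
\noindent Our answer has three parts.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item One null geodesic through both regions suffices for arbitrarily accurate transmission of a qudit of any dimension. Compared with \cite{KT}, the number of pulses is the same, but Bob's region may be arbitrarily small and the state need not be quasifree.
\item Without such a geodesic, and apart from an exception that cannot occur in analytic spacetimes, the capacity is finite. We bound it in terms of the two-point function. Under a Reeh-Schlieder assumption, even a single qubit then suffers an error that no choice of couplings can remove.
\item For Reeh-Schlieder states the capacity is positive whenever the commutator between the regions is nonzero. Thus timelike tails carry quantum information to a small receiver.
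\end{enumerate}

Several ingredients come from earlier work. The qudit protocol extends the two-pulse encoding of \cite{Simidzija,KT}. The wave packets in (1) play the role of Gaussian beams \cite{Ralston}, although we obtain them directly from the wavefront set of the propagator. Bounding a capacity by comparison with an entanglement-breaking channel is a standard method \cite{PLOB,CMH}. For spacelike separated regions, Hollands and Sanders bounded entanglement by dominating the state with a separable functional \cite{HS}, and Sanders constructed separable quasifree Hadamard states \cite{Sanders}. Part (2) carries these ideas over to regions whose algebras do not commute. Part (3) builds on the observation of Verch and Werner that the Reeh-Schlieder property implies distillability \cite{VW}.

Section~\ref{sec:field} collects the field theory that we need, and Section~\ref{sec:setup} defines the capacity between two regions. Section~\ref{sec:protocol} proves (1). Section~\ref{sec:analysis} proves (2) and (3) and states the resulting classification. Section~\ref{sec:outlook} discusses what remains open. Throughout, $\hbar=c=1$ and capacities are in qubits.

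\section{Scalar field theory in curved spacetime}
\label{sec:field}

\subsection{Algebra and states}

Let $\M$ be a smooth, connected, globally hyperbolic spacetime, and let $P=-\nabla^a\nabla_a+m^2+\xi R$. We write $E=G_R-G_A$ for the causal propagator and $E(f,g)=\int\mathrm{d}V f\,Eg$. Test functions are real unless stated otherwise. The Weyl operators $W(f)=e^{i\hp(f)}$ depend on $f$ only through $Ef$, and they satisfy \cite{Wald,BGP}
\begin{align}
W(f)W(g)&=e^{-\frac i2E(f,g)}W(f+g)\,,\label{eq:weyl}\\
W(f)^\dagger\hp(g)W(f)&=\hp(g)+E(f,g)\,.\label{eq:shift}
\end{align}
Let $\chi$ be smooth, equal to $0$ in the past of one Cauchy surface and to $1$ in the future of another. Every smooth solution $u$ with compactly supported Cauchy data then obeys the time-slice identity
\begin{equation}
u=E\,[P,\chi]u\,.\label{eq:slice}
\end{equation}

We work in the GNS representation of a state $\omega$, with cyclic vector $\Omega$. We call $\omega$ \textit{admissible} if the generators $\hp(f)$ exist, $\Omega$ lies in their domains, and $\Wt(f,g)=\langle\hp(f)\Omega,\hp(g)\Omega\rangle$ is a distribution. The fluctuation
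\begin{equation}
s(f):=\|\hp(f)\Omega\|=\Wt(f,f)^{1/2}
\end{equation}
is then a seminorm. For $f$ supported in a fixed compact set it is bounded by a multiple of some $C^r$ norm of $f$. Since $E=2\,\Im\,\Wt$,
\begin{equation}
|E(f,g)|\le 2s(f)s(g)\,.\label{eq:unc}
\end{equation}

If $\omega$ is also \textit{quasifree}, the GNS space is the Fock space over a Hilbert space $\hh$. There is a real-linear map $K$ from test functions to $\hh$ with $\Wt(f,g)=\langle Kf,Kg\rangle$, and $\hp(f)=\hat a(Kf)+\hat a^\dagger(Kf)$ \cite{KayWald}. In this case we also write $W(h)=e^{i(\hat a(h)+\hat a^\dagger(h))}$ for $h\in\hh$.

Let $\Alg(O)$ be the von Neumann algebra generated by the $W(f)$ with $f\in\Cc(O)$. The state has the \textit{Reeh-Schlieder property} if $\Omega$ is cyclic for $\Alg(O)$ for every nonempty open set $O$. Examples include the Minkowski vacuum, quasifree ground and thermal states of stationary spacetimes \cite{Strohmaier}, and analytic Hadamard states \cite{SVW}.

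\subsection{Singularities and null geodesics}

Null geodesics are taken to be inextendible. Write $(x,k)\sim(y,k')$ if $k$ and $k'$ are nonzero null covectors on the same orbit of the geodesic flow. We use three standard facts.
\begin{enumerate}[leftmargin=*,label=(F\arabic*)]
\item The wavefront set of the propagator is \cite{DH,Radzikowski}
\[
\WF(E)=\{(x,k;y,-k'):(x,k)\sim(y,k')\}\,.
\]
\item In a \textit{Hadamard} state, $\WF(\Wt)$ is the part of this set in which $k$ lies in one fixed half of the null cone \cite{Radzikowski}.
\item Let $u$ be a distribution with $Pu=0$. If every null geodesic enters an open set on which $u$ vanishes, then $u$ is smooth \cite{DH}. If the spacetime is real analytic, then $u$ is analytic \cite{Hormander71}.
\end{enumerate}
Fact (F3) is a consequence of the propagation of the smooth and analytic wavefront sets along null geodesics.

\section{Setup}
\label{sec:setup}

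\subsection{Regions and detectors}

For $\nu\in\{A,B\}$, let $\Sigma_\nu$ be a smooth spacelike Cauchy surface. Let $S_\nu\subset\Sigma_\nu$ be nonempty, open and relatively compact, with smooth boundary. Party $\nu$ has access to the diamond $O_\nu=D(S_\nu)$, the domain of dependence of $S_\nu$. Every open set contains such diamonds. We assume $O_B\cap J^-(O_A)=\emptyset$, so that Alice acts first.

A null geodesic meets $O_\nu$ exactly when it meets $S_\nu$. We call the diamonds \textit{linked} if some null geodesic meets both $S_A$ and $S_B$. We call them \textit{separated} if none meets both $\overline S_A$ and $\overline S_B$. The remaining case, in which a geodesic only grazes a boundary, is not treated here.

A \textit{protocol} consists of two initially uncorrelated detectors, with Hilbert spaces $\mathcal K_\nu$, and unitaries
\begin{equation}
\hat U_\nu\in\mathcal B(\mathcal K_\nu)\,\overline\otimes\,\Alg(O_\nu)\,.
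\end{equation}
The input is a finite-dimensional factor of $\mathcal K_A$, and the output is a finite-dimensional factor of $\mathcal K_B$. The rest of each detector starts in a fixed pure state. Applying $\hat U_B\hat U_A$ and discarding everything except the output gives a channel $\Phi$. Our upper bounds hold for all protocols.

Our constructions use only finite-dimensional detectors, unitaries on the detectors, and finitely many \textit{pulses}
\begin{equation}
e^{i\hat D\otimes\hp(f)}\,,\qquad \hat D=\hat D^\dagger,\quad f\in\Cc(O_\nu)\,.
\end{equation}
A gapless UDW detector with interaction density $-f(x)\hat D\otimes\hp(x)$ produces such a pulse exactly, up to a known unitary on the detector \cite{Landulfo,Tjoa23}. By Eq.~\eqref{eq:slice}, applied inside $O_\nu$, we can move $f$ into any time slab of the diamond without changing $\hp(f)$. Hence any finite product of pulses can be arranged in time order.

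\subsection{Quantum capacity between two regions}

Let $\hat\Pi_d$ project onto the maximally entangled state $d^{-1/2}\sum_j\ket{j,j}$. The entanglement fidelity of a channel on a $d$-level system is
\begin{equation}
F=\Tr\big[\hat\Pi_d\,(\id\otimes\Phi)(\hat\Pi_d)\big]\,.
\end{equation}
The quantum capacity $\Q[\Phi]$ is the supremum of the rates $n^{-1}\log_2d$ at which codes for $\Phi^{\otimes n}$ achieve $F\to1$. It satisfies $\Q[\Phi]\ge I_c(\Phi)$ \cite{Lloyd,Devetak}, where we use $I_c$ for the coherent information at the maximally mixed input,
\begin{equation}
I_c(\Phi)=S\big(\Phi(\openone/d)\big)-S\big((\id\otimes\Phi)(\hat\Pi_d)\big)\,.
\end{equation}
For fixed dimensions, $I_c$ is continuous in $\Phi$. We define
\begin{equation}
\Q(O_A,O_B):=\sup_{\text{protocols}}\Q[\Phi]\,,
\end{equation}
with no restriction on energy or detector size.

\section{Protocol for a perfect channel to a small receiver}
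\label{sec:protocol}

We first give a qudit protocol with an error bound that tolerates a mismatch between Alice's and Bob's couplings. We then show that one null geodesic makes the mismatch negligible.

Fix $d\ge2$ and put $\theta=2\pi/d$. With indices from $0$ to $d-1$, define
\begin{equation}
\hat Z=\sum_jj\ket j\!\bra j,\qquad \hat X=\sum_ll\ket{\tilde l}\!\bra{\tilde l},
\end{equation}
where $\ket{\tilde l}=d^{-1/2}\sum_je^{i\theta jl}\ket j$. Both operators have norm $d-1$, and $e^{i\theta\hat X}\ket j=\ket{j-1\bmod d}$. Bob's qudit starts in $\ket0$, and the unitaries are
\begin{subequations}\label{eq:unitaries}
\begin{align}
\hat U_A&=e^{i\hat X_A\hp(f_2)}\,e^{i\hat Z_A\hp(f_1)}\,,\\
\hat U_B&=e^{\frac i2E(f_1,g_1)\hat Z_B^2}\,e^{-i\hat Z_B\hp(g_1)}\,e^{-i\hat X_B\hp(g_2)}\,.\label{eq:decoder}
\end{align}
\end{subequations}

\begin{proposition}\label{prop:qudit}
Let $\omega$ be admissible. Suppose that $f_1,f_2\in\Cc(O_A)$ and $g_1,g_2\in\Cc(O_B)$ satisfy
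\begin{equation}
E(f_1,f_2)=E(f_1,g_2)=\theta\,,\label{eq:tuning}
\end{equation}
and put $\eta=s(f_2)+s(g_2)+s(f_1-g_1)$. Then the channel defined by Eq.~\eqref{eq:unitaries} obeys
\begin{equation}
1-F\le(d-1)^2\eta^2,\qquad\|\Phi-\id\|_\diamond\le2d^{3/2}\eta\,.
\end{equation}
\end{proposition}

\begin{proof}
Equations~\eqref{eq:shift} and \eqref{eq:tuning} give the exact identities
\begin{align}
e^{i\hat X_A\hp(f_2)}W(jf_1)\ket j_A&=W(jf_1)e^{i\hat X_A\hp(f_2)}\ket0_A\,,\notag\\
e^{-i\hat X_B\hp(g_2)}W(jf_1)\ket0_B&=W(jf_1)e^{-i\hat X_B\hp(g_2)}\ket j_B\,.\label{eq:read}
\end{align}
The first three pulses therefore map $\ket{j,0}\Omega$ to
\[
W(jf_1)\,e^{-i\hat X_B\hp(g_2)}e^{i\hat X_A\hp(f_2)}\ket{0,j}\Omega\,.
\]
Since $|e^{ix}-1|\le|x|$, this vector lies within $(d-1)[s(f_2)+s(g_2)]$ of $W(jf_1)\ket{0,j}\Omega$. By Eq.~\eqref{eq:weyl}, the last two factors of $\hat U_B\hat U_A$ to act map the latter vector to $W(j(f_1-g_1))\ket{0,j}\Omega$. This lies within $(d-1)s(f_1-g_1)$ of $\ket{0,j}\Omega$.

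Define isometries by $V\ket j=\hat U_B\hat U_A\ket{j,0}\Omega$ and $V_0\ket j=\ket{0,j}\Omega$. We have shown that $\|(V-V_0)\ket j\|\le(d-1)\eta$ for all $j$. The isometry $V_0$ implements the identity channel, so
\[
1-F\le\frac1d\sum_j\|(V-V_0)\ket j\|^2\le(d-1)^2\eta^2\,.
\]
Finally, $\|\Phi-\id\|_\diamond\le2\|V-V_0\|\le2\sqrt d\,(d-1)\eta$.
\end{proof}

For $d=2$ and $Eg_i=Ef_i$, this is the protocol of \cite{KT} up to fixed displacements and qubit rotations. The exact equality $Eg_i=Ef_i$ is what forces Bob to cover the whole signal there. Proposition~\ref{prop:qudit} needs only that $s(f_1-g_1)$ be small. This is a real demand, because Eqs.~\eqref{eq:unc} and \eqref{eq:tuning} force $s(f_1)$ to be large. High-frequency wave packets meet it.

\begin{proposition}\label{prop:null}
Let $\omega$ be admissible and let $O_A,O_B$ be linked. For every $d$ and $\epsilon>0$ there are test functions that satisfy Eq.~\eqref{eq:tuning} with $\eta<\epsilon$. In particular, $\Q(O_A,O_B)=\infty$.
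\end{proposition}

\begin{proof}
Let $\gamma$ be a null geodesic through $x_0\in O_A$ and $y_0\in O_B$, and let $k_0$ be its cotangent vector at $x_0$.

\textit{Step 1: splitting the signal.} Choose a smooth temporal function $t$ whose level sets are Cauchy surfaces \cite{BS}, with $t(y_0)=0$. Since $t$ is strictly monotonic along causal curves, the segment $\gamma\cap\{|t|\le\delta\}$ lies in $O_B$ for small $\delta>0$. Take $\chi$ as in Eq.~\eqref{eq:slice}, with $\mathrm d\chi$ supported in this slab. Take $\rho\in\Cc(O_B)$ equal to $1$ on an open neighborhood $U$ of the segment. Define
\[
\mathcal Tf=\rho\,[P,\chi]Ef\,,\qquad\mathcal Rf=(1-\rho)[P,\chi]Ef\,.
\]
Then $\mathcal Tf\in\Cc(O_B)$, and Eq.~\eqref{eq:slice} gives
\begin{equation}
\hp(f)=\hp(\mathcal Tf)+\hp(\mathcal Rf)\,.\label{eq:split}
\end{equation}

\textit{Step 2: the part that Bob misses.} Work in a chart around $x_0$. By continuity of the geodesic flow, we can choose $a\in\Cc(O_A)$ with $a(x_0)\ne0$, and an open cone $\Gamma\ni k_0$, with the following property. For $x\in\supp a$ and null $k\in\pm\Gamma$, the geodesic through $(x,k)$ crosses the slab inside $U$.

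The kernel $\mathcal R(y,x)a(x)$ has compact support, and it vanishes unless $y$ lies in the slab and outside $U$. By (F1), no point of its wavefront set has an $x$-covector in $\pm\Gamma\cup\{0\}$. Fix a closed cone $\Gamma'\subset\Gamma\cup\{0\}$ with $k_0$ in its interior. After localizing in $y$, the Fourier transform of the kernel decreases rapidly in both variables jointly, as long as the variable dual to $x$ stays in $\pm\Gamma'$ \cite[Sec.~8.1]{HormanderI}. Consequently, for every $r$,
\begin{equation}
\|\mathcal R(a\,e^{ik\cdot x})\|_{C^r}=O(|k|^{-\infty})\,,\qquad k\in\pm\Gamma'.\label{eq:rapid}
\end{equation}
All these functions are supported in one compact set.

\textit{Step 3: the commutator.} By (F1) we also have $(x_0,k_0;x_0,-k_0)\in\WF(E)$. Hence $E(ae^{-ik\cdot x},ae^{ik'\cdot x})$ is not rapidly decreasing on the cone where $k,k'\in\Gamma'$ and $\frac12<|k'|/|k|<2$. There is thus an exponent $r_1$ and a sequence in this cone, with $\lambda=|k|\to\infty$, along which its modulus is at least $4\lambda^{-r_1}$. Separating real and imaginary parts, we find
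\begin{align*}
f&\in\{a\cos k\!\cdot\!x,\ a\sin k\!\cdot\!x\}\,,\\
f'&\in\{a\cos k'\!\cdot\!x,\ a\sin k'\!\cdot\!x\}
\end{align*}
with $|E(f,f')|\ge\lambda^{-r_1}$. By admissibility, $s(f)$ and $s(f')$ are $O(\lambda^{r_2})$ for some $r_2$. By Eq.~\eqref{eq:rapid}, $s(\mathcal Rf)$ and $s(\mathcal Rf')$ are $O(\lambda^{-\infty})$.

\textit{Step 4: rescaling.} Put
\[
f_2=\lambda^{-r_2-1}f',\qquad f_1=\frac{\theta f}{E(f,f_2)}\,.
\]
Then $E(f_1,f_2)=\theta$ and $s(f_2)\to0$. The scale factors are bounded by powers of $\lambda$. So $s(f_1)$ is polynomially bounded, while $s(\mathcal Rf_1)$ and $s(\mathcal Rf_2)$ remain $O(\lambda^{-\infty})$. By Eqs.~\eqref{eq:split} and \eqref{eq:unc},
\[
E(f_1,\mathcal Tf_2)=\theta-E(f_1,\mathcal Rf_2)\to\theta\,.
\]
Finally put $g_1=\mathcal Tf_1$ and $g_2=\theta\,\mathcal Tf_2/E(f_1,\mathcal Tf_2)$. Equation~\eqref{eq:tuning} holds, and Eq.~\eqref{eq:split} shows that $s(g_2)\to0$ and $s(f_1-g_1)=s(\mathcal Rf_1)\to0$. Thus $\eta\to0$.

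By Proposition~\ref{prop:qudit}, $I_c(\Phi)\to\log_2d$. Since $d$ is arbitrary, $\Q(O_A,O_B)=\infty$.
\end{proof}

The proof is insensitive to caustics, to the distance between the parties and to violations of the strong Huygens principle. It is consistent with the no-cloning arguments of \cite{Jonsson18,Simidzija,KT}, which assume that a second receiver gets an equally good signal. Here the rest of Bob's time slice sees the encoding displacement only through $\mathcal Rf_1$, which tends to zero.

There is one other way to make $\eta$ small. Call a nonzero smooth real solution $u$ \textit{shared} if its Cauchy data on $\Sigma_\nu$ are supported in $\overline S_\nu$ for both $\nu$. This is essentially the condition $Ef=Eg$ of \cite{KT}. Write $u=Ep$. Since $u$ is nonzero on both diamonds, we can choose $f_2,g_2$ with $E(p,f_2)=E(p,g_2)=\theta$. Scaling $p$ up makes $s(f_2)$ and $s(g_2)$ small. The data of $u$ vanish to infinite order on $\partial S_\nu$, so they are $C^\infty$ limits of data supported inside $S_\nu$. We can therefore pick $f_1,g_1$ with $s(f_1-p)$ and $s(g_1-p)$ arbitrarily small, and restore Eq.~\eqref{eq:tuning} by rescaling $f_2,g_2$ slightly. Hence the conclusions of Proposition~\ref{prop:null} also hold when there is a shared solution.

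\section{Analysis of separated regions}
\label{sec:analysis}

We now show that, for separated diamonds without a shared solution, the capacity is finite, and we decide when it is positive.

\subsection{Correlations between separated regions}

Let $\omega$ be quasifree, and let $L_\nu\subset\hh$ be the closure of the real subspace $K\Cc(O_\nu)$. The maximal correlation coefficient of the two regions is
\begin{equation}
\kappa=\sup\{\Re\langle a,b\rangle:a\in L_A,\ b\in L_B,\ \|a\|=\|b\|=1\}.
\end{equation}
Next, consider expansions
\begin{equation}
\langle a,b\rangle=\sum_lz_l\,\alpha_l(a)\beta_l(b)\,,\quad a\in L_A,\ b\in L_B\,,\label{eq:nuclear}
\end{equation}
where $z_l\in\mathbb C$ and $\alpha_l,\beta_l$ are real-valued linear functionals of norm at most $1$. Let $\tau$ be the infimum of $\sum_l|z_l|$ over all such expansions. It is a nuclear norm of the two-point function between the regions, and $\kappa\le\min(1,\tau)$.

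\begin{proposition}\label{prop:nuclear}
Let $\omega$ be quasifree and Hadamard, and let $O_A,O_B$ be separated. Then:
\begin{enumerate}[label=(\alph*)]
\item $\tau<\infty$.
\item If there is no shared solution, then $\kappa<1$.
\item If the spacetime is real analytic, there is no shared solution.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By (F2), $\Wt$ is smooth on $O_A\times O_B$ and near $\overline S_A\times\overline S_B$. It solves the field equation in each argument. For $f\in\Cc(O_A)$ and $g\in\Cc(O_B)$, Green's identity therefore expresses $\Wt(f,g)$ as a pairing of the Cauchy data of $Ef$ and $Eg$ with the Cauchy data of $\Wt$ on $S_A\times S_B$.

Multiply the data of $\Wt$ by a smooth cutoff that equals $1$ on $\overline S_A\times\overline S_B$ and is supported where $\Wt$ is smooth. Split the result among finitely many charts, and expand each piece in a real Fourier basis. This gives
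\begin{equation}
\Wt(f,g)=\sum_lc_l\,E(f,p_l)\,E(g,q_l)\,.
\end{equation}
Here the Cauchy data of $Ep_l$ and $Eq_l$ are fixed cutoffs times sines or cosines, and $p_l,q_l$ are obtained from them by Eq.~\eqref{eq:slice}. The coefficients $c_l$ decay faster than any power of the wave number. The seminorms $s(p_l)$ and $s(q_l)$ grow at most polynomially, by continuous dependence on Cauchy data. Equation~\eqref{eq:unc} now yields
\begin{equation}
\tau\le4\sum_l|c_l|\,s(p_l)s(q_l)<\infty\,.\label{eq:taubound}
\end{equation}

(b) By (a), the form $\Re\langle a,b\rangle$ is given by a compact operator, so the supremum $\kappa$ is attained. If $\kappa=1$, there is a unit vector $h\in L_A\cap L_B$. Define the distributional solution $w(f)=\langle h,Kf\rangle$, and let $u=\Im\,w$.

Since $h\in L_\nu$, causality implies that $u$ vanishes near $\Sigma_\nu\setminus\overline S_\nu$, for both $\nu$. The diamonds are separated, so every null geodesic crosses one of these two sets. By (F3), $u$ is smooth. It would be a shared solution unless it vanished, so $u=0$ and $w$ is real.

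For complex $f$ we have $|w(f)|^2\le\Wt(\bar f,f)$. By (F2), $\WF(w)$ then lies in one half of the null cone. The wavefront set of a real distribution is invariant under $k\mapsto-k$, so $\WF(w)$ is empty and $w$ is smooth. Cutting off its Cauchy data outside $\overline S_A$ gives a test function $p$ with $Ep=w$ on $O_A$. For $f\in\Cc(O_A)$,
\[
\langle h,Kf\rangle=E(f,p)=2\,\Im\langle Kf,Kp\rangle\,.
\]
Letting $Kf\to h$ gives $1=2u(p)=0$, a contradiction.

(c) A shared solution vanishes near $\Sigma_\nu\setminus\overline S_\nu$ for both $\nu$. As in (b), every null geodesic crosses one of these sets. By (F3) the solution is analytic. It vanishes on a nonempty open set, so it vanishes identically.
\end{proof}

\subsection{Upper bound for arbitrary detectors}

The idea is to add a finite amount of thermal noise to the field. The noise is chosen so that Bob can access Alice's influence only through commuting observables.

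\begin{proposition}\label{prop:upper}
Let $\omega$ be quasifree, with $\tau<\infty$ and $\kappa<1$.
\begin{enumerate}[label=(\alph*)]
\item Every protocol that sends a $d$-level system using $n$ independent copies of the field, with joint operations on the copies allowed, obeys
\begin{equation}
F\le\frac1d\exp\Big(\frac{n\tau}{1-\kappa^2}\Big)\,.\label{eq:strong}
\end{equation}
Consequently,
\begin{equation}
\Q(O_A,O_B)\le\frac{\tau}{(1-\kappa^2)\ln2}\,,\label{eq:upper}
\end{equation}
and at higher rates $F$ decays exponentially in $n$.
\item Suppose also that $\Omega$ is cyclic for $\Alg(O)$, where $O$ is spacelike to both diamonds. Then there is $\epsilon_0>0$ such that $1-F\ge\epsilon_0$ for every protocol with $n=1$ and $d\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first treat $n=1$. Fix an expansion \eqref{eq:nuclear} with all $z_l\ne0$ and $\tau'=\sum_l|z_l|<\infty$.

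\textit{Step 1: a noisy state.} Since $\kappa<1$, each $h\in L_A+L_B$ decomposes uniquely as $h=a+b$, and
\[
\|h\|^2\ge(1-\kappa^2)\max(\|a\|^2,\|b\|^2)\,.
\]
By the Riesz theorem there are $v_l,w_l\in\hh$, with squared norms at most $|z_l|/(1-\kappa^2)$, such that
\[
|z_l|^{1/2}\alpha_l(a)=\Re\langle v_l,h\rangle,\quad|z_l|^{1/2}\beta_l(b)=\Re\langle w_l,h\rangle.
\]
Define the positive operator
\begin{equation}
N=\frac12\sum_l\big(\ket{v_l}\!\bra{v_l}+\ket{w_l}\!\bra{w_l}\big)\,,
\end{equation}
which has $\Tr N\le\tau'/(1-\kappa^2)$. Let $\rho_N$ be the product of thermal states of the eigenmodes of $N$, with the eigenvalues as mean occupation numbers. It is a quasifree density operator on Fock space, with two-point function
\begin{equation}
\Wt_N(h,h')=\langle h,h'\rangle+2\,\Re\langle h,Nh'\rangle\,.
\end{equation}
The vector $\Omega$ is an eigenvector of $\rho_N$ with eigenvalue $1/\det(1+N)$. Hence
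\begin{equation}
\ket\Omega\!\bra\Omega\le\det(1+N)\,\rho_N\le e^{\tau'/(1-\kappa^2)}\rho_N\,.\label{eq:dom}
\end{equation}

\textit{Step 2: a factorization.} For $h=a+b$ and $h'=a'+b'$, put
\begin{align*}
\Delta(h,h')&=\sum_l|z_l|\big[\alpha_l(a)\alpha_l(a')+\beta_l(b)\beta_l(b')\big],\\
\ell_l(h)&=\alpha_l(a)+\frac{z_l}{|z_l|}\beta_l(b)\,.
\end{align*}
By the choice of $N$, the real symmetric form $\Delta'(h,h')=2\,\Re\langle h,Nh'\rangle-\Delta(h,h')$ is positive semidefinite. Expanding with Eq.~\eqref{eq:nuclear} gives
\[
\langle a,b'\rangle+\langle b,a'\rangle+\Delta(h,h')=\sum_l|z_l|\,\overline{\ell_l(h)}\,\ell_l(h')\,.
\]
Therefore $\Wt_N(h,h')=\Wt_1(h,h')+\langle b,b'\rangle$, where
\begin{align}
\Wt_1(h,h')={}&\langle a,a'\rangle+\sum_l|z_l|\,\overline{\ell_l(h)}\,\ell_l(h')\notag\\
&+\Delta'(h,h')\,.
\end{align}
Each term is a Gram form, so $\Wt_1(h,h')=\langle K_1h,K_1h'\rangle$ for a real-linear map $K_1$ into a complex Hilbert space. Moreover, $\Wt_1$ is \textit{real} on $L_B\times L_B$.

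The operators
\begin{equation}
W(K_1h)\otimes W(b)\label{eq:rep}
\end{equation}
on a product $\mathcal F_1\otimes\mathcal F_2$ of Fock spaces obey the same Weyl relations as the $W(h)$. Their expectation values in the product vacuum equal those of $W(h)$ in $\rho_N$. Alice's Weyl operators act only on $\mathcal F_1$. The factors that Bob's Weyl operators have on $\mathcal F_1$ generate a commutative $C^*$-algebra $\mathcal Z$.

\textit{Step 3: the fidelity in $\rho_N$ is at most $1/d$.} By the Kaplansky density theorem \cite{KR}, $\hat U_\nu$ is a strong limit of unitaries $e^{i\hat H}$. Here $\hat H$ is a Hermitian finite sum of detector operators times Weyl operators $W(h)$ with $h\in L_\nu$. The fidelity is continuous under such limits, so it suffices to treat these unitaries. For them, the fidelity is a convergent series in expectation values of Weyl operators. We may therefore compute it in the representation \eqref{eq:rep}.

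After Alice acts, the state is a product $\Psi_1\otimes\Psi_2$. The vector $\Psi_1$ describes the reference system, $\mathcal K_A$ and $\mathcal F_1$, and $\Psi_2$ describes $\mathcal K_B$ and $\mathcal F_2$. For an operator $\hat Y$ on the output, the partial expectation
\[
\Lambda(\hat Y)=\bra{\Psi_2}\hat U_B^\dagger\hat Y\hat U_B\ket{\Psi_2}
\]
defines a unital positive map into $\mathcal Z$. The fidelity is $\bra{\Psi_1}(\id\otimes\Lambda)(\hat\Pi_d)\ket{\Psi_1}$. Composing $\Lambda$ with any character of $\mathcal Z$ gives a density matrix $\sigma$ on the output. That character sends $(\id\otimes\Lambda)(\hat\Pi_d)$ to $\sigma^{\mathsf T}/d\le\openone/d$. Hence $(\id\otimes\Lambda)(\hat\Pi_d)\le\openone/d$, which proves the claim.

\textit{Step 4: return to $\omega$.} Let $\hat G$ be the expectation of $\hat U_A^\dagger\hat U_B^\dagger\hat\Pi_d\hat U_B\hat U_A$ in the initial state of the reference system and the detectors. It is an operator in $\Alg(O_A)\vee\Alg(O_B)$ with
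\begin{equation}
0\le\hat G\le\openone\,,\quad F=\langle\Omega,\hat G\Omega\rangle\,,\quad\Tr\rho_N\hat G\le\frac1d\,.\label{eq:G}
\end{equation}
Combining this with Eq.~\eqref{eq:dom} and letting $\tau'\downarrow\tau$ gives Eq.~\eqref{eq:strong} for $n=1$. For $n$ copies, replace $\hh$ and $L_\nu$ by $n$-fold direct sums. This leaves $\kappa$ unchanged and multiplies $\tau$ by at most $n$. Any code for $\Phi^{\otimes n}$ is a protocol on $n$ copies, so Eq.~\eqref{eq:upper} follows.

For (b), suppose that a sequence of protocols has $F\to1$, and let $\hat G_i$ be the corresponding operators. Then $(\openone-\hat G_i)\Omega\to0$. The $\hat G_i$ commute with $\Alg(O)$, so $\openone-\hat G_i\to0$ on the dense set $\Alg(O)\Omega$. As these operators are uniformly bounded, they converge strongly. Thus $\Tr\rho_N\hat G_i\to1$, which contradicts Eq.~\eqref{eq:G} because $\rho_N$ does not depend on the protocol.
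\end{proof}

\subsection{Positive capacity through tails}

If $E$ vanishes on $O_A\times O_B$, then $\hat U_A$ and $\hat U_B$ commute. The output is then independent of the input, and $\Q(O_A,O_B)=0$. For Reeh-Schlieder states this is the only obstruction.

\begin{proposition}\label{prop:lower}
Let $\omega$ be admissible, with $\Omega$ cyclic for $\Alg(O_A)$. Suppose that $E(f,g)\ne0$ for some $f\in\Cc(O_A)$ and $g\in\Cc(O_B)$. Then there is a protocol with a qubit input and finitely many pulses for which $I_c(\Phi)>0$.
\end{proposition}

\begin{proof}
Measurements below are understood as unitaries that record their outcome inside the detector.

\textit{Step 1: heralding a Bell pair.} Fix a small $\delta>0$. Choose $g_1,g_2\in\Cc(O_B)$ with $E(g_1,g_2)=\pi$, and rescale them so that $s(g_2)\le\delta$. Let $\hat U_B$ be the decoder \eqref{eq:decoder} with $d=2$ and $f_1$ replaced by $g_1$. Let $C$ be an auxiliary qubit held by Alice, and put
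\[
\Psi=\frac1{\sqrt2}\sum_{j=0}^1\ket j_CW(jg_1)\Omega\,.
\]
By Eq.~\eqref{eq:read}, $\hat U_B$ maps $\Psi\otimes\ket0_B$ to within $\delta$ of a Bell state of $CB$ tensored with $\Omega$.

By cyclicity, there is a finite sum
\[
\Psi'=\sum_{j,l}c_{jl}\ket j_CW(f_{jl})\Omega\,,\qquad f_{jl}\in\Cc(O_A)\,,
\]
with $\|\Psi'-\Psi\|\le\delta$. Alice produces $\Psi'$ by the method of linear combinations of unitaries \cite{CW}. She prepares $C$ and a further register in the state proportional to $\sum c_{jl}\ket{j,l}$. She applies the pulses $\exp[i\ket{j,l}\!\bra{j,l}\otimes\hp(f_{jl})]$, and tests whether the register is in the uniform superposition of the $\ket l$. The test succeeds with a probability $p>0$ that is independent of her input, and it then leaves $\Psi'/\|\Psi'\|$.

After success and Bob's decoding, the state is within $3\delta$ of the Bell state tensored with $\Omega$. Let $\Phi_{\rm tel}$ be the channel obtained by teleporting \cite{Teleport} with this pair. We fix $\delta$ so small that $I_c(\Phi_{\rm tel})\ge\frac12$.

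\textit{Step 2: a classical message.} On success, Alice makes the Bell measurement on her input and $C$, and records the outcome as $q\in\{0,1,2,3\}$. On failure, she measures her input in the basis $\ket0,\ket1$, and records the outcome as $q\in\{4,5\}$.

Suppose for the moment that Bob is given $q$. On success he applies $\hat U_B$ and the Pauli correction. On failure he prepares $\ket{q-4}$. His output is the qubit together with a flag for success or failure. The resulting channel $\Phi_0$ is a flagged mixture of $\Phi_{\rm tel}$ and the completely dephasing channel. The latter has $I_c=0$, so
\begin{equation}
I_c(\Phi_0)=p\,I_c(\Phi_{\rm tel})\ge p/2\,.
\end{equation}

\textit{Step 3: sending the message through the same field.} Normalize $E(f,g)=2\pi/6$ and let $\epsilon>0$. Alice holds $q$ in a six-level register and applies $e^{i\hat Z\hp(f/\epsilon)}$. Bob begins by applying $e^{-i\hat X\hp(\epsilon g)}$ to a six-level register in the state $\ket0$.

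Let $\sum_q\ket q\Xi_q$ be the state of Alice's detector, the reference system and the field before these two pulses. It does not depend on $\epsilon$. By Eq.~\eqref{eq:read}, the pulses turn it into
\[
\sum_qW(qf/\epsilon)\,e^{-i\hat X\hp(\epsilon g)}\ket{q,q}\Xi_q\,.
\]
As $\epsilon\to0$, the operator $e^{-i\hat X\hp(\epsilon g)}$ tends strongly to $\openone$. We may drop it at the cost of an error that tends to zero in norm.

Bob now proceeds as in Step 2, controlled on his register, but he replaces $\hat U_B$ by $W(qf/\epsilon)\hat U_BW(qf/\epsilon)^\dagger$. By Eq.~\eqref{eq:shift}, this only shifts $\hp(g_1)$ and $\hp(g_2)$ by known numbers. It is therefore again a product of pulses in $O_B$ and detector unitaries. The displacement $W(qf/\epsilon)$ now stands to the left of all other operators. It cancels when the field and Alice's copy of $q$ are traced out.

The channels $\Phi_\epsilon$ so obtained converge to $\Phi_0$. Hence $I_c(\Phi_\epsilon)>0$ for small $\epsilon$.
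\end{proof}

The measurement after a failure matters. If Alice simply discarded her input, the result would be an erasure channel, whose capacity vanishes for $p\le\frac12$. Note also that Step 3 works for a register of any size. The classical capacity is therefore infinite whenever $E$ is nonzero between the regions.

\subsection{Classification}

Propositions~\ref{prop:qudit}--\ref{prop:lower} combine into our main result.

\begin{theorem}
Let the spacetime be globally hyperbolic and real analytic. Let $\omega$ be a quasifree Hadamard state with the Reeh-Schlieder property.
\begin{enumerate}[label=(\roman*)]
\item If $O_A,O_B$ are linked, then $\Q(O_A,O_B)=\infty$. Two pulses on each side transmit any qudit with arbitrarily small error.
\item If they are separated and $E\ne0$ on $O_A\times O_B$, then
\[
0<\Q(O_A,O_B)\le\frac{\tau}{(1-\kappa^2)\ln2}<\infty\,.
\]
\item If $E=0$ on $O_A\times O_B$, then $\Q(O_A,O_B)=0$.
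\end{enumerate}
If the diamonds are separated and some nonempty open set is spacelike to both, then the error for sending one qubit is bounded away from zero over all protocols.

The same statements hold in smooth spacetimes, except that separated diamonds with a shared solution fall under (i).
\end{theorem}

As an example, take the vacuum of $(3+1)$-dimensional Minkowski spacetime. Let $S_A$ and $S_B$ be balls of radius $R_0$ in inertial time slices, with centers separated by a time $T>0$ and a distance $L$. For $|T-L|<2R_0$ the capacity is infinite, and for $T<L-2R_0$ it is zero.

For $T>L+2R_0$ the answer depends on the mass. If $m=0$, the commutator vanishes between the diamonds and the capacity is zero. If $m>0$, we are in case (ii). The two-point function is then a multiple of a Hankel function of $m\sigma$ divided by the proper time $\sigma$. At fixed $L$, it is $O(T^{-3/2})$ near $\overline S_A\times\overline S_B$, together with each of its derivatives. The right side of Eq.~\eqref{eq:taubound} is controlled by finitely many of these derivatives, with a constant that is independent of $T$ by translation invariance. Since $\kappa\le\tau$, we obtain
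\begin{equation}
0<\Q(O_A,O_B)=O(T^{-3/2})\,,\qquad T\to\infty\,.
\end{equation}
The classical capacity between the same diamonds is infinite for every such $T$.

\section{Discussion and outlook}
\label{sec:outlook}

We asked how much quantum information a field can carry between two given regions. Under the assumptions of the theorem, the answer is zero, finite or infinite according to whether the causal propagator between the regions vanishes, is smooth, or is singular. This trichotomy is the same for all states covered by the theorem. The state enters only through the value of the capacity in the finite case.

For the perfect channel of \cite{Simidzija,KT}, the result shows that Bob need not cover the light cone and that qudits need no additional pulses. It also shows that, apart from shared solutions and grazing geodesics, the single null geodesic used here cannot be dispensed with.

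Several questions remain open:
\begin{itemize}[leftmargin=*]
\item We imposed no energy constraint, and Proposition~\ref{prop:null} gives no explicit frequency or coupling strength for a prescribed error. Quantitative Gaussian beam estimates could relate these resources to the sizes of the regions and to the curvature between them.
\item In case (ii) our lower bound is not quantitative, because the heralding probability comes from a density argument. We do not claim that Eq.~\eqref{eq:upper} is sharp.
\item Grazing configurations are not covered. It would be interesting to know whether, and how fast, the capacity diverges as separated diamonds approach one.
\item The proofs use the linearity of the field. In an interacting theory a wave packet can scatter out of Bob's region, and we do not know whether a null geodesic still gives infinite capacity.
\end{itemize}

\end{document}
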